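\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\del}{\backslash}
\newcommand{\claim}[2]{\par\medskip\noindent(#1)\quad{\sl #2}\par\medskip}

\begin{document}
\centerline{\bf A SHORTER PROOF OF J\O RGENSEN'S CONJECTURE}
\centerline{\bf FOR LARGE GRAPHS}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip
\centerline{\bf ABSTRACT}
\medskip
\noindent
Kawarabayashi, Norine, Thomas and Wollan proved that a sufficiently large
$6$-connected graph either has a $K_6$ minor or is one vertex away from
being planar. We give a shorter proof, which includes the case of bounded
tree-width.

\section{Introduction}

We work with finite simple graphs, and discard the loops and parallel edges
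created by contraction. Deletion is denoted by $\del$, and $G$ is {\em apex}
if $G\del v$ is planar for some vertex $v$. Apex graphs have no $K_6$ minor,
and J\o rgensen~\cite{Jor} proposed a partial converse.

\begin{conjecture}
A $6$-connected graph either has a $K_6$ minor or is apex.
\end{conjecture}

Robertson, Seymour and Thomas~\cite{RST} settled the $K_6$ case of
Hadwiger's conjecture by proving this for minimal counterexamples to that
case. In general the problem is open. We give a new proof of the following
theorem of Kawarabayashi, Norine, Thomas and Wollan~\cite{KNTW1,KNTW2}.

\begin{theorem}\label{main}
For some integer $N$, all $6$-connected graphs that have at least $N$
vertices and no $K_6$ minor are apex.
\end{theorem}

The original proof fills two papers. The first~\cite{KNTW1} treats bounded
tree-width. The second~\cite{KNTW2} finds a planar wall and analyzes the rest
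of the graph by means of leaps, societies of bounded depth, intrusions and
wars. Together they rely on the transaction theorems of~\cite{GM9}, the vital
linkage theorem~\cite{GM21}, and the theory of non-planar extensions of Norin
and Thomas~\cite{NT}. Erginsoy's recent analogue for $K_7$~\cite{Erg} builds
on this machinery. We need none of it, and we use no result proved
in~\cite{KNTW1,KNTW2}. What we quote is listed in Section~\ref{sec:tools}:
the two paths theorem, two facts about rooted $K_4$ minors, the grid and flat
wall theorems, and the fact that large face-width forces a $K_6$ minor.

Theorem~\ref{main} is the conjunction of the next two statements.

\begin{theorem}\label{skew}
There is an integer $c$ such that every $6$-connected graph with no $K_6$
minor is apex, or can be made planar by deleting at most $c$ edges.
\end{theorem}

\begin{theorem}\label{fewedges}
For every integer $c$ there is an integer $N$ such that the following holds.
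If a $6$-connected graph with at least $N$ vertices and no $K_6$ minor can be
made planar by deleting $c$ edges, then it is apex.
\end{theorem}

The main new idea is to shrink a planar wall instead of studying what lies
outside it. Contracting an edge in the middle of the wall destroys
$6$-connectivity, but it preserves a weaker property that we call sturdiness,
and it does not decrease $|E(G)|-3|V(G)|$. Thus it suffices to bound this
quantity, and a similar one that counts triangles, for sturdy graphs of
bounded tree-width. We do that in Section~\ref{sec:tw}, after excluding two
configurations in Section~\ref{sec:pin}. The shrinking is carried out in
Section~\ref{sec:wall}, where we deduce Theorem~\ref{skew}. A graph as in
Theorem~\ref{fewedges} agrees with a planar triangulation in all but boundedly
many places, and in Section~\ref{sec:annuli} we examine those places.

Several ingredients come from earlier work. Pinwheels and planar walls are
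from~\cite{KNTW1,KNTW2}, where Lemma~\ref{pinwheel} appears for subdivisions
and is derived from~\cite{NT}; our proof of it is direct.
Section~\ref{sec:tw} follows the plan of~\cite{KNTW1} in its use of a long
linear decomposition, an auxiliary graph and returning paths, and the
outcomes of Lemma~\ref{rows} are modeled on those used there. The exchange in
Lemma~\ref{exchange} is used in~\cite{KNTW2}. Lemmas~\ref{ring} and~\ref{fan}
adapt arguments of~\cite{RST} about three $4$-cliques and about edges in four
triangles. Lemma~\ref{iso} is a crude variant of a theorem of DeVos and
Seymour~\cite{DS}. Simplifying the middle of a wall is the irrelevant vertex
method of~\cite{GM13}, and weakening connectivity so that an edge count
survives contraction is a familiar device; see~\cite{DNR} for a recent
instance.

To avoid naming constants we often argue from an infinite sequence of
counterexamples. We suppress the index and pass to subsequences freely. A
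quantity is then {\em bounded} if it is bounded along the sequence, and
{\em large} if it tends to infinity; {\em many} means a large number of.

\section{Crosses, rooted minors and walls}\label{sec:tools}

For $A\subseteq V(G)$ let $N(A)$ be the set of {\em neighbors} of $A$, the
vertices outside $A$ that are adjacent to a vertex of $A$. A {\em society} is
a graph together with a cyclically ordered set $\Omega$ of its vertices. It is
{\em rural} if the graph can be drawn in a disk with $\Omega$ on the boundary
in order. A {\em cross} is a pair of disjoint paths whose four ends lie in
$\Omega$ and alternate.

\begin{lemma}\label{exchange}
Let $R$ be a path from $v\in\Omega$ to a cross, meeting the cross only in its
last vertex $x$. Then some subpath of the cross from $x$ to an end can be
replaced by $R$ to give a cross. In particular, if there is a cross, then
there is one with no inner vertex in $\Omega$.
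\end{lemma}

\begin{proof}
The ends of the path not containing $x$ divide $\Omega$ into two intervals.
Replace the subpath that ends in the same interval as $v$.
\end{proof}

Here is the two paths theorem~\cite{GM9,Sey,Tho}.

\begin{theorem}\label{2path}
If a society has no cross, then there are pairwise disjoint and pairwise
non-adjacent sets, called {\em pockets}, each disjoint from $\Omega$ and with
at most three neighbors, such that deleting the pockets and making the
neighborhood of each a clique gives a rural society. In its drawing the
neighborhoods of size three bound distinct faces.
\end{theorem}

A set $A$ is {\em drawable} if the edges with an end in $A$, together with a
new vertex adjacent to all of $N(A)$, form a planar graph. A drawable pocket
can be put back into the drawing.

A $K_4$ minor is {\em rooted} at four vertices if each of its branch sets
contains one of them. The following is~\cite[Lemma~7 and Theorem~8]{FW}.

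\begin{theorem}\label{rooted}
A graph has a $K_4$ minor rooted at $a,b,c,d$ if either
\begin{itemize}
\item[(i)] some cycle passes through $a,b,c,d$ in order, and there are
disjoint paths from $a$ to $c$ and from $b$ to $d$, or
\item[(ii)] the graph is $3$-connected, and for each of the three ways of
pairing $a,b,c,d$ there are two disjoint paths joining the pairs.
\end{itemize}
\end{theorem}

\begin{lemma}\label{ring}
Let $H_1,H_2,H_3$ be disjoint subgraphs of $G$. Let every two of them be
joined by two paths, where the six paths are disjoint and have no inner vertex
in any $H_i$. If each $H_i$ has a $K_4$ minor rooted at the four ends it
contains, then $G$ has a $K_6$ minor.
\end{lemma}

\begin{proof}
Extend each path by the branch sets at its ends. Any two of the paths have
ends in a common $H_i$.
\end{proof}

\begin{lemma}\label{rows}
Let $R_1,\ldots,R_r$ be disjoint paths, called rows, each with a left and a
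right end; $R_1$ and $R_r$ may be single vertices. Assume that every path
between two different rows with no inner vertex on a row joins consecutive
rows. Let $\Omega$ consist of the right ends in order, followed by the left
ends in reverse order. If there is a cross, then for some $i$ there are two
disjoint paths that form one of the following:
\begin{itemize}
\item a {\em twist}: they join the left ends of $R_i,R_{i+1}$ to the right
ends of $R_{i+1},R_i$, respectively, and meet no other row;
\item a {\em tunnel}: one joins the ends of $R_i$ and meets no other row, and
the other joins $R_{i-1}$ to $R_{i+1}$ and meets only $R_{i-1},R_i,R_{i+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a cross with as few edges outside the rows as possible. If it meets a row
$R$, apply Lemma~\ref{exchange} to the subpath of $R$ from either end to the
cross. By minimality the discarded subpath lies in $R$. Hence $R$ contains an
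end of the cross, and if it contains only one, then it meets only one of the
two paths.

The rows met by each path form an interval, and the two intervals intersect
because the paths cross. So some row $R_i$ contains two ends. If the other two
ends share a row, we have a twist. Otherwise they lie on two rows, each met by
only one path. If the ends of $R_i$ belonged to different paths, then those
paths would end on $R_{i-1}$ and $R_{i+1}$, and would not cross. So we have a
tunnel.
\end{proof}

We use walls and their subwalls, perimeters and corners as in~\cite{GM13}.
The {\em compass} of a wall in $G$ is the subgraph induced by the perimeter
$C$ and the component of $G\del V(C)$ that contains the rest of the wall. The
wall is {\em flat} if its compass has no cross on the four corners. It is
standard that the subwalls of a flat wall are flat, that the compass of such a
subwall meets the wall only in the subwall, and that disjoint subwalls have
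disjoint compasses. The grid theorem~\cite{GM5} and the flat wall
theorem~\cite[(9.8)]{GM13} give the following.

\begin{theorem}\label{flat}
There is an integer $a$ such that for every $h$ there is $w$ with this
property. If $G$ has tree-width exceeding $w$ and no $K_6$ minor, then for
some set $Z$ of at most $a$ vertices the graph $G\del Z$ has a flat wall of
height at least $h$.
\end{theorem}

Our last tool is from~\cite{GM7}; see~\cite{KM} for an explicit version.

\begin{theorem}\label{facewidth}
For every closed surface other than the sphere there is an integer $r$ such
that a graph drawn in the surface has a $K_6$ minor, provided that every
non-contractible closed curve meets the drawing in at least $r$ points.
\end{theorem}

By cutting repeatedly along short curves we see that a graph of bounded Euler
genus with no $K_6$ minor can be made planar by deleting boundedly many
vertices.

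\section{Pinwheels and fans}\label{sec:pin}

In this section we describe two configurations that force a $6$-connected
graph with no $K_6$ minor to be apex. A {\em prism} consists of two disjoint
cycles of equal length, the top and bottom {\em rails}, and edges joining
corresponding vertices, the {\em rungs}. The {\em pinwheel with $m$ vanes} is
obtained from the prism with $m$ rungs by subdividing each rung once and
adding a vertex adjacent to the $m$ new vertices.

\begin{lemma}\label{pinwheel}
There is an integer $m$ such that if a $6$-connected graph $G$ with no $K_6$
minor has the pinwheel with $m$ vanes as a minor, then $G$ is apex.
\end{lemma}

\begin{proof}
Since the subdivided prism has maximum degree three, $G$ contains a
subdivision $W$ of the prism and a tree $T$ that meets $W$ exactly in its
leaves, one in the interior of each rung. A {\em window} consists of seven
consecutive rungs and the parts of the rails between them. Its {\em corners}
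are the ends of the first and last rungs, in their cyclic order around the
window. Its {\em interior} $I$ consists of all its vertices that are not on
the first or last rung.

\claim{1}{Let $Z$ be a connected set disjoint from $W$ with a neighbor in the
interior of each of the five inner rungs of a window. Then $G\del(Z\cup I)$
has no cross on the corners.}

Suppose it has. The graph $W\del I$ has a cycle through the corners in order,
and so by Theorem~\ref{rooted}(i) there is a $K_4$ minor rooted at the
corners. Extend each branch set along its rail until it is adjacent to the
middle rung. Give the four branch sets the interiors of the other four inner
rungs, one each. With the middle rung and $Z$ they form a $K_6$ minor. This
proves (1).

Suppose that $T$ has maximum degree less than $700$. Then deleting some edge
of $T$ cuts off a subtree that contains at least three and at most $1400$ of
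the leaves. Let $Z'$ be the set of vertices of this subtree not on $W$, and
let $Z$ be the set of all other vertices of $T$ not on $W$. If $m$ is big
enough, some window contains none of those leaves. Let $R_1,R_2,R_3$ be three
rungs that contain such leaves, in order along $W\del I$. One path can change
rails through $R_1$, $Z'$ and $R_3$, while a disjoint path changes rails the
other way through $R_2$. This gives a cross, contrary to (1).

Thus $T$ has a vertex $z$ of degree at least $700$. After discarding rungs we
may assume that $W$ has $700$ rungs, and that there are disjoint paths, the
{\em spokes}, one from the interior of each rung to a neighbor of $z$, and
otherwise disjoint from $W$ and $z$. Fix $100$ disjoint windows. From now on
the interior $I$ of a window also includes the spokes of its inner rungs, and
the {\em filling} of the window is the part of $I$ not on the rails. Let
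$H=G\del z$. By (1), $H\del I$ has no cross on the corners. Suppose for a
contradiction that $H$ is not planar.

\claim{2}{There is a subdivision $K$ of $K_5$ or $K_{3,3}$ in $H$ such that,
for all but at most $26$ windows, every edge of $K$ with an end in $I$ is an
edge of a rail.}

Let $W'$ be obtained from $W$ by deleting all fillings. It is a subdivided
prism, and each window corresponds to one of its faces. Suppose first that
some path with no inner vertex on $W'$ joins the filling of a window to
another filling, or to a vertex of $W'$ not on the face of that window. Take a
shortest such path. Its union with $W'$ and the one or two fillings it meets
is not planar, and (2) follows.

So assume that there is no such path. Let $H'$ be a minimal non-planar
subgraph of $H$ that contains $W'$, and choose $K$ in $H'$. Every edge of $H'$
not in $W'$ belongs to $K$, and hence each $W'$-bridge of $H'$ has at most
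twelve attachments. By a {\em segment} we mean a path of $W'$ that corresponds
to an edge of the prism. We show that there is a segment containing all
attachments of all but at most two bridges. Since a bridge that meets a
filling attaches only to the face of that window, this will prove (2).

As $H'$ is not planar, the bridges cannot be assigned to faces of $W'$ in
which they can be drawn so that no two bridges in the same face overlap. Call
a bridge {\em stable} if no segment contains all its attachments. A stable
bridge fits in at most one face. If some bridge fits nowhere, or two stable
bridges overlap, then by minimality there are no other bridges. Otherwise
consider a bridge with all its attachments on a segment $P$. It fits in both
faces at $P$, and overlaps only bridges with an attachment in the interior of
$P$. Thus the assignment problem splits into one $2$-coloring problem for each
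segment, in which the stable bridges are precolored. A minimal obstruction to
such a coloring is an odd cycle or a path with precolored ends, and so it
involves at most two stable bridges. This proves (2).

\claim{3}{Let $b\in V(H)$. For all but at most six windows, $b$ belongs
neither to $I$ nor to a pocket of $H\del I$.}

Let $W^+$ be the union of $W$ and the spokes. Since $H$ is $5$-connected,
there are five paths from $b$ to other branch vertices of $W$, disjoint except
for $b$ and with no inner vertex a branch vertex. Choose them with as few
edges outside $W^+$ as possible. Consider a window that, together with its
interior, contains neither $b$ nor any of the five other ends. If the paths
met $I$, then we could divert one of them inside $W^+[I]$ to a branch vertex
in $I$. The discarded subpath leaves $I$ without using a corner, and so has an
edge outside $W^+$, contrary to minimality. Thus the five paths lie in
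$H\del I$. A pocket containing $b$ would contain two of them entirely, and
hence two branch vertices of the ladder $W\del I$. But a set that contains two
branch vertices of this ladder and no corner has at least four neighbors in
the ladder. This proves (3).

Choose a window that is exceptional neither in (2), nor in (3) for any branch
vertex of $K$, and apply Theorem~\ref{2path} to $H\del I$. The graph $K$ meets
each pocket only in paths between neighbors of the pocket, and these can be
drawn along the added edges. It meets $I$ only in rail paths between
consecutive corners, and these can be drawn outside the disk. Hence $K$ is
planar, a contradiction.
\end{proof}

We fix $m$ as in Lemma~\ref{pinwheel}. Let $s\in\{1,2\}$ and $t\ge5$. An
{\em $s$-blade} is a connected set $B$ with a subset $B_0$ such that
$|B_0|\le s$ and $B-B_0$ has at most five neighbors. An {\em $(s,t)$-fan}
consists of two vertices $z,z'$ and disjoint connected sets $Y,D_1,\ldots,D_t$
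avoiding them, such that each $D_i$ is adjacent to $Y$ and to $D_{i+1}$
(indices modulo $t$), and includes an $s$-blade adjacent to both $z$ and $z'$.

\begin{lemma}\label{fan}
If a $6$-connected graph $G$ with no $K_6$ minor has a $(1,5)$-fan, then $G$
is apex.
\end{lemma}

\begin{proof}
By $6$-connectivity the blades are single vertices $v_1,\ldots,v_5$. The graph
$F=G\del\{z,z'\}$ is $4$-connected. Suppose that $F$ has a cross on
$(v_1,\ldots,v_5)$. By Lemma~\ref{exchange} and symmetry we may assume that it
avoids $v_5$. The other two pairings of $v_1,\ldots,v_4$ are realized in
$D_1\cup\cdots\cup D_4\cup Y$. By Theorem~\ref{rooted}(ii), $F\del v_5$ has a
$K_4$ minor rooted at $v_1,\ldots,v_4$. With $\{z,v_5\}$ and $\{z'\}$ it forms
a $K_6$ minor, a contradiction.

By Theorem~\ref{2path} we can therefore draw $F$ in the plane with
$v_1,\ldots,v_5$ on its outer cycle $O$. If $z$ or $z'$ has no neighbor in
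$F\del V(O)$, then deleting the other one leaves a planar graph. So let $u$
and $u'$ be neighbors of $z$ and $z'$ in $F\del V(O)$. Since $F$ is
$4$-connected, neither of them shares faces with two non-consecutive vertices
of $O$. Hence some $v_i$ shares a face with neither. The outer cycle $O'$ of
the $3$-connected graph $F\del v_i$ contains the other four $v_j$ and avoids
$u,u'$. The remaining vertices of $F\del v_i$ form a connected set $X$
adjacent to every vertex of $O'$. Divide $O'$ into three paths, each
containing some $v_j$. With $X$, $\{z,v_i\}$ and $\{z'\}$ they form a $K_6$
minor, a contradiction.
\end{proof}

\section{Sturdy graphs of bounded tree-width}\label{sec:tw}

A {\em mesh} in a graph is a set of triangles such that, for every vertex $v$,
the edges opposite $v$ in the triangles containing $v$ form either disjoint
paths, or one cycle through all neighbors of $v$. Thus no edge is in three
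triangles of a mesh. If $G$ has $n$ vertices and $e$ edges, and its largest
mesh has $\tau$ triangles, we put
$$\Phi_1(G)=e-3n,\qquad \Phi_2(G)=2e-4n-\tau.$$
For a connected plane graph with $n\ge3$ and $f_3$ triangular faces, Euler's
formula gives
\begin{equation}\tag{$*$}
e-3n=-6-\sum_f(|f|-3),\qquad 2e-4n-f_3=-8-\sum_{|f|\ge4}(|f|-4),
\end{equation}
where $|f|$ is the length of the face $f$.

\begin{lemma}\label{phi}
Let $s\in\{1,2\}$. If $G$ is planar, then $\Phi_s(G)\le0$. If $G$ is the union
of edge-disjoint subgraphs $G_1,G_2$ with common vertex set $X$, then
$\Phi_s(G)\le\Phi_s(G_1)+\Phi_s(G_2)+c$, where $c$ depends only on $|X|$.
\end{lemma}

\begin{proof}
The first assertion follows from $(*)$, since the facial triangles form a
mesh. For the second, take a largest mesh in each $G_i$. Discard the triangles
with two vertices in $X$, and one more triangle from each mesh at each vertex
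of $X$ where a cycle remains. The union of what is left is a mesh in $G$.
\end{proof}

We say that $G$ is {\em $(s,t)$-sturdy} if
\begin{itemize}
\item[(S1)] $G$ is $3$-connected, and no triangle separates $G$;
\item[(S2)] for every set $X$ of at most five vertices, $G\del X$ has a
component, called the {\em main} component, such that contracting it and
deleting the edges with both ends in $X$ makes $G$ planar; and
\item[(S3)] $G$ has no $K_6$ minor, no pinwheel with $m$ vanes as a minor, and
no $(s,t)$-fan.
\end{itemize}
A $6$-connected graph satisfies (S1) and (S2) trivially. If it has no $K_6$
minor and is not apex, then it is $(1,5)$-sturdy by Section~\ref{sec:pin}.

Let $G$ be sturdy, and let $A$ be a non-empty set with at most three neighbors
and $A\cup N(A)\ne V(G)$. Then every component of $G\del N(A)$ has the same
three neighbors. So {\sl $A$ is drawable unless it includes the main
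component of $G\del N(A)$.} Moreover, {\sl for any $X$, at most four
components of $G\del X$ have the same neighborhood.} Indeed, five would give a
$K_{5,5}$ minor, and hence a $K_6$ minor, if the neighborhood has at least
five vertices; and otherwise they would give a $K_{3,3}$ minor contradicting
(S2).

\begin{theorem}\label{bounded}
For all $s,t,w$ the function $\Phi_s$ is bounded above on the $(s,t)$-sturdy
graphs of tree-width at most $w$.
\end{theorem}

\begin{proof}
Write $\Phi=\Phi_s$, and take a sequence of such graphs $G$ with $\Phi(G)$
large. Call $U\subseteq V(G)$ {\em heavy} if there is a subgraph $H$ with
$\Phi(H)$ large such that every edge of $H$ has an end in $U$. By (S2) and
Lemma~\ref{phi} we have the following.

\claim{1}{No set of at most five vertices separates two heavy connected sets
disjoint from it.}

A {\em chain} is a sequence of separations $(A_i,B_i)$, $0\le i\le\ell$, with
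$A_{i-1}\subseteq A_i$ and $B_{i-1}\supseteq B_i$. Its {\em separators} are
the sets $X_i=A_i\cap B_i$, and its {\em bags} are the sets $B_{i-1}\cap A_i$.
The {\em interior} of a bag is obtained by removing $X_{i-1}\cup X_i$. Passing
to a subsequence of the separations {\em merges} bags.

There is a chain with bounded separators, $\ell$ large, and all interiors
heavy. To see this take a tree-decomposition of width at most $w$ on a rooted
tree in which each node has at most two children. Let $f(x)$ be the value of
$\Phi$ on the subgraph induced by the parts at and below the node $x$. By
Lemma~\ref{phi} some child $y$ of $x$ has $f(y)\ge f(x)/2-O(1)$. Descend along
such children, and select the first node at which $f$ drops below $10^j$, for
many large $j$. The differences between consecutive selected values are large,
and so Lemma~\ref{phi} shows that these nodes give the required chain.

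Choose such a chain with the maximum size $q$ of a separator as small as
possible, and divide it into many long blocks. In some block there are $q$
disjoint paths from the first separator to the last. Otherwise Menger's
theorem gives a separation of order less than $q$ in each block, and taking
one from every second block contradicts the choice of $q$. Keep that block
only. Each of the $q$ paths now meets each separator once. By Ramsey's theorem
we may merge bags so that each path either is a single vertex, a {\em hub}, or
meets the separators in distinct vertices, in which case it is a {\em track}.

A {\em bridge} of a bag is an edge joining two of the paths, or a component of
the bag minus the paths together with its attaching edges. A path through a
bridge between two of the $q$ paths is a {\em link}. By Ramsey's theorem we
may assume that the same pairs of paths are linked in every bag. Deleting the
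hubs from $G$ leaves boundedly many components, and so we may assume that
every bridge attaches to a track. After the hubs are deleted, each bag falls
into boundedly many components, and by Lemma~\ref{phi} one of them has heavy
interior. After further merging we may assume that this component contains the
same tracks in every bag. We call it the {\em slice} of the bag. From now on
we consider only these tracks, say $k$ in number, and only the hubs adjacent
to the slices. Let $\Gamma$ be the connected graph whose vertices are the
tracks and whose edges are the linked pairs. A {\em run} is a union of
consecutive slices.

\claim{2}{Let $Q$ be a set of at most four tracks and hubs, and let
$P,P'\in Q$ be tracks. Consider a run with at least five slices on each side
of it. There are two disjoint paths, the {\em returns}, from the left ends of
$P,P'$ in the run to their right ends, in some order, that avoid the hubs in
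$Q$ and whose inner vertices meet the run only in tracks not in $Q$.}

Let $G_0$ be obtained by deleting the hubs in $Q$ and all vertices of the run
except the four ends and those on tracks not in $Q$. If (2) fails, then some
vertex $v$ meets all paths of $G_0$ from the two left ends to the two right
ends. Choose slices $L$ and $R$, to the left and right of the run, that are
disjoint from the run and avoid $v$. Then $v$ separates $L$ from $R$ in $G_0$.
Every track or hub not in $Q$ joins $L$ to $R$ in $G_0$. So there is at most
one such, and if there is one, then it contains $v$, between $L$ and $R$.

Let $X$ consist of all hubs, the vertices of all tracks in one separator of
the run, and also $v$ if every track and hub is in $Q$. Then $|X|\le5$. A
shortest path from $L$ to $R$ in $G\del X$ has no inner vertex in the slices
between $L$ and $R$. It therefore lies in $G_0\del v$, which is impossible. So
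$X$ separates $L$ from $R$, contrary to (1). This proves (2).

In (3)--(6) we exclude certain configurations. It suffices to get a
contradiction when a configuration occurs in every slice, on the same tracks
and hubs. For if it occurs in many disjoint runs, then this can be arranged by
merging; and otherwise we pass to a long subchain in which it does not occur.

\claim{3}{No track is linked to four hubs, and $k\ge2$. If $k=2$, then there
are at least two hubs.}

If four hubs are linked to a track, divide the track into five subpaths, each
linked to all four. Merging the first three subpaths with three of the hubs
gives a $K_6$ minor. The rest follows from (1), because the hubs and the $2k$
ends of a run separate its middle slices from distant ones.

A {\em swap} consists of two disjoint paths in a run, joining the left ends of
two linked tracks $P,P'$ to the right ends of $P',P$, respectively, and
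meeting at most four tracks in all.

\claim{4}{There is no swap. Consequently $\Gamma$ is a path, or a cycle of
length at least five.}

Take a swap with a link between $P$ and $P'$ before it and another after it.
Theorem~\ref{rooted}(i) gives a $K_4$ minor rooted at the ends of the two
links. Three such minors in succession, joined along $P$ and $P'$ and by the
returns, contradict Lemma~\ref{ring}. Here $Q$ is the set of tracks met by the
swaps.

For the second assertion, place tokens on two adjacent vertices of $\Gamma$. A
token can move to an empty neighbor, using a link in a fresh slice. On
$K_{1,3}$, and on a cycle of length three or four, the two tokens can be
exchanged in this way, which gives a swap. This proves (4).

\claim{5}{No bridge attaches to a hub and to a track of degree two in
$\Gamma$, and no bridge attaches to a hub and to two tracks.}

Suppose that a hub $z$ is linked to a track $P_2$ with neighbors $P_1,P_3$ in
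$\Gamma$. Contracting a long run gives a grid with rows $P_1,P_2,P_3$, where
$z$ is adjacent to the entire middle row. Take returns for $P_1,P_3$ with
$Q=\{P_1,P_2,P_3,z\}$. If they close $P_1$ and $P_3$ into two cycles, we get a
pinwheel minor. Otherwise they join opposite corners. In that case shrink the
grid to six columns, with rows $a_1\cdots a_6$, $b_1\cdots b_6$ and
$c_1\cdots c_6$. The sets
\begin{gather*}
\{a_1,a_2,a_3,b_1\},\quad\{c_1,c_2,c_3,b_2\},\quad\{a_4,a_5,a_6,b_5\},\\
\{c_4,c_5,c_6,b_6\},\quad\{b_3,b_4\},\quad\{z\}
\end{gather*}
form a $K_6$ minor. Both outcomes contradict (S3).

If a bridge attaches to two tracks and $k\ge3$, then one of the two has degree
two. So it remains to consider the case $k=2$, with bridges attaching to a hub
$z$ and to both tracks $P,P'$. By (3) there is another hub $y$, linked to $P$,
say. Close a long subpath of $P$ into a cycle through $y$. Close $P'$ into a
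disjoint cycle by its return for $Q=\{P,P',y,z\}$; if that return ends on $P$,
use a link to $P'$ in the last slice. Again we get a pinwheel minor. This
proves (5).

Suppose that $\Gamma$ is a cycle. Then there are no hubs, by (5). Consider a
run of seven slices, and let $\Omega$ consist of the left ends of the tracks
in their cyclic order. If there is a cross, choose one with as few edges
outside the tracks as possible. By Lemma~\ref{exchange}, every track it meets
contains one of its ends, and so it avoids some track. Delete that track and
apply Lemma~\ref{rows} to the others. A twist is a swap, and a tunnel followed
by two moves of tokens gives a swap. So there is no cross.

Apply Theorem~\ref{2path}. A pocket cannot include a whole slice, because the
slice is joined to $\Omega$ by five disjoint paths. Hence every slice that it
meets contains one of its neighbors, and it meets at most six slices. So the
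components of a pocket that meet the first slice avoid the last separator, and
their union has at most three neighbors in $G$. It is drawable, since the main
component contains the distant heavy slices. Thus the first slice is planar,
although its interior is heavy, a contradiction.

Hence $\Gamma$ is a path $P_1P_2\cdots P_k$. The {\em zone} of a track in a
slice consists of the vertices of the slice that lie on that track or in a
bridge attached to no other track. By (5), every vertex of a slice that is
adjacent to a hub lies in the zone of $P_1$ or of $P_k$.

\claim{6}{No zone includes an $s$-blade adjacent to two hubs.}

Suppose that the zone of $P_1$ in every slice includes an $s$-blade adjacent
to $z$ and $z'$. Close $P_1$ into a cycle by a return for
$Q=\{P_1,P_2,z,z'\}$, using a link in the last slice if needed. Divide this
cycle into $t$ paths and add a zone to each, to obtain $D_1,\ldots,D_t$. Let
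$Y$ consist of a subpath of $P_2$ and the interiors of links to $P_1$. This is
an $(s,t)$-fan, contrary to (S3). This proves (6).

Let $J$ be obtained from a slice by adding two vertices $y_1,y_k$, where $y_i$
is adjacent to the vertices in the zone of $P_i$ that have a neighbor among
the hubs. Regard $y_1,P_1,\ldots,P_k,y_k$ as rows, and define $\Omega$ as in
Lemma~\ref{rows}.

\claim{7}{For some slice the graph $J$ is planar.}

A twist, or a tunnel on three tracks, gives a swap. Consider a tunnel on
$y_1,P_1,P_2$. Its second path meets $P_1$, because $y_1$ has no link to
$P_2$. So if we reroute $P_1$ along its first path, then some bridge attaches
to a hub, to the new $P_1$ and to $P_2$. If this happens in many slices,
reroute in every second one of them and merge. All old links are still
present, and the proof of (5) gives a contradiction. The same applies at
$y_k$. Thus by Lemma~\ref{rows} we may choose the slice so that $J$ has no
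cross.

It remains to show that every pocket $A$ is drawable. If $A$ is adjacent in
$G$ to at most one hub, then it has at most three neighbors in $G$. It
therefore has exactly three, which correspond to its neighbors in $J$, and it
is drawable as before.

Suppose that $A$ is adjacent to two hubs. Then it has at most two neighbors in
the slice, and so by (S1) every component $A'$ of $A$ is adjacent to a hub. If
$A'$ meets a track, then it has two neighbors on that track, and no others in
the slice. If it meets no track, then it lies in one bridge. In either case
(5) shows that $A'$ and its neighbors in the slice lie in one zone. By (3),
$A'$ is adjacent to at most three hubs, and so it is a blade. By (6) it is
adjacent to only one. Hence all components of $A$ have the same two neighbors
in the slice. Two components adjacent to different hubs, together with one of
these two neighbors, form a blade, contrary to (6). This proves (7).

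Let $H$ be a subgraph of $G$ in which every edge has an end in the interior of
this slice. By (6), no vertex of the slice is adjacent to two hubs. So
replacing hubs by $y_1$ and $y_k$ turns $H$ into a planar graph $H'$ with the
same number of edges and at most two more vertices. Thus $\Phi_1(H)$ is
bounded above. If $s=2$, then (6) also shows that the other two vertices of a
triangle of $H'$ at $y_1$ or $y_k$ are adjacent to the same hub. A mesh in
$H'$ therefore gives a mesh in $H$, once we discard a triangle at $y_1$ and
one at $y_k$. Thus $\Phi_2(H)$ is bounded above. This contradicts the
heaviness of the interior of the slice.
\end{proof}

\section{Shrinking a planar wall}\label{sec:wall}

In this section we remove the bound on tree-width from
Theorem~\ref{bounded} and prove Theorem~\ref{skew}. A wall with perimeter $C$
is {\em planar} if the union of $C$ and the $C$-bridge containing the rest of
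the wall is a planar graph.

\begin{lemma}\label{planarwall}
For every $h$ there is $w$ such that every sturdy graph $G$ of tree-width
exceeding $w$ has a planar wall of height at least $h$.
\end{lemma}

\begin{proof}
Take $Z$ and a very high flat wall as in Theorem~\ref{flat}. Choose $am+2$
disjoint subwalls, each somewhat higher than $h$, side by side along its
middle rows. Suppose that some $z\in Z$ has neighbors in $m$ of their
compasses. Contract these compasses to vertices, and use a cycle of the wall
above them and one below them as rails. This gives a pinwheel minor, contrary
to (S3). So two of the compasses have no neighbor in $Z$, and the two subwalls
are flat in $G$.

Apply Theorem~\ref{2path} to each of the two compasses and its corners. Let
$W'$ be the subwall obtained by removing the outer layer of bricks. A
component of a pocket that met both the perimeter and the compass of $W'$
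would have two neighbors on each of the two perimeters, which is impossible.
For each pocket, consider the union of its components that avoid the outer
perimeter. This set has at most three neighbors in $G$. If all these sets are
drawable, then $W'$ is planar.

We may therefore assume that the two compasses contain such sets $A_1$ and
$A_2$, neither drawable. Then $A_1$ includes the main component $M$ of
$G\del N(A_1)$. The component of $G\del N(A_2)$ that contains $M$ is adjacent
to all of $N(A_2)$. It remains connected and adjacent to all of $N(A_2)$ in
the planar graph that (S2) provides for $N(A_1)$. Hence $A_2$ is drawable, a
contradiction.
\end{proof}

\begin{lemma}\label{shrink}
There is an integer $w$ such that for every $(s,t)$-sturdy graph $G$ of
tree-width exceeding $w$ there is an $(s,t)$-sturdy graph $G'$ with fewer
vertices and $\Phi_s(G')\ge\Phi_s(G)$.
\end{lemma}

\begin{proof}
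By Lemma~\ref{planarwall}, $G$ has a plane subgraph $D$ bounded by a cycle
such that every edge of $G$ with an end inside this cycle belongs to $D$. We
may assume that $D$ contains an edge $e$ surrounded by disjoint concentric
cycles $C_1,\ldots,C_{50}$, numbered outwards, every two of which are joined
by eight disjoint paths lying between them.

Contract $e$ to a vertex $x$. While the resulting graph has a cutset $X$ of
size two or, failing that, a separating triangle $X$, contract into $x$ all
components of the graph minus $X$ that do not contain $C_{50}$. Let $G'$ be
the final graph, and $D'$ what becomes of $D$.

Every such $X$ contains $x$, because $G$ satisfies (S1). The pieces absorbed
earlier were attached to cliques, so each component being contracted lies in a
component of $(G/e)\del X$ that does not contain $C_{50}$. That component is
adjacent to $x$, since $G$ is $3$-connected. One of $C_1,C_2,C_3$ avoids $X$,
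and the component lies inside that cycle. Thus all changes take place inside
$C_3$, and $G'$ satisfies (S1).

Each step after the first replaces a part of the drawing by an edge, or
empties a triangle. So no face gets longer, and every new face is a triangle.
By $(*)$ we get $\Phi_1(G')\ge\Phi_1(G)$. By (S1), every triangle of $G$ or
$G'$ that has a vertex on or inside $C_4$ bounds a face of $D$ or $D'$. Take a
largest mesh of $G'$, and replace its triangles that have a vertex inside
$C_4$ by all such triangles of $G$. The result is a mesh of $G$, and $(*)$
gives $\Phi_2(G')\ge\Phi_2(G)$.

To verify (S2), let $X\subseteq V(G')$ with $|X|\le5$, and let $C$ be one of
$C_3,\ldots,C_8$ that avoids $X$. Let $X_0$ be the part of $X$ outside $C$,
and let $M$ be the main component of $G\del X_0$. If $M$ does not contain $C$,
then it lies outside $C$ and serves as the main component of $G'\del X$. If
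$M$ contains $C$, then the component of $G'\del X$ containing $C$ serves.
Indeed, contracting it and deleting the edges within $X$ gives the planar
graph obtained from $G$ and $X_0$, and a minor of $D'$, sharing one vertex.

Since $G'$ is a minor of $G$, it remains to show that $G'$ has no $(s,t)$-fan.
Suppose that it has one, with notation as in the definition. For each of its
blades $B$, the set $B_0\cup N(B-B_0)$ has at most seven vertices. The cycles
among $C_3,\ldots,C_{50}$ that avoid this set either all lie in $B-B_0$, in
which case we call $B$ {\em wide}, or all avoid $B$, in which case we call it
{\em narrow}. At most one blade is wide, and a narrow blade meets at most
seven of these cycles.

Suppose that $z$ lies on or inside $C_{25}$. Then $z'$ and the narrow blades
lie inside $C_{35}$. Extend $Y$ within the sets $D_i$ to be adjacent to three
narrow blades, and contract $C_{35}$ and everything outside it to a vertex. We
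obtain a $K_{3,3}$ minor in a planar graph, a contradiction.

Thus $z$ lies outside $C_{25}$, and so $z'$ and the narrow blades lie outside
$C_{17}$. If no blade is wide, then uncontracting $x$ gives a fan in $G$. If
$B\subseteq D_1$ is wide, then $B-B_0$ contains one of $C_3,\ldots,C_{10}$,
say $C$. The sets $Y,D_2,\ldots,D_t$ lie outside $C$. Replace the parts of $B$
and $D_1$ inside $C$ by the set of all vertices of $G$ inside $C$. Again we
get a fan in $G$, contrary to (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{skew}]
By Theorem~\ref{bounded} and Lemma~\ref{shrink}, $\Phi_s$ is bounded above on
all $(s,t)$-sturdy graphs, for each $s$ and $t$. Let $G$ be a $6$-connected
graph with no $K_6$ minor that is not apex, with $n$ vertices and $e$ edges.
Since $G$ is $(1,5)$-sturdy, $e\le3n+O(1)$. All degrees are at least six, and
hence they are all less than some absolute constant $t\ge5$. So $G$ has no
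$(2,t)$-fan, and is $(2,t)$-sturdy. It therefore has a mesh with
$\tau\ge2e-4n-O(1)\ge2e/3-O(1)$ triangles. Thus all but boundedly many edges
lie in two triangles of the mesh.

Regard these triangles as disks, and glue them along their common edges. We
get a compact surface with boundedly many boundary edges. All but boundedly
many vertices of $G$ appear in it as single interior points, together with all
their edges. Its Euler characteristic is at least $n-e+\tau-O(1)\ge-O(1)$. It
has boundedly many components, because a component without boundary contains
all of $G$. Hence each component has bounded Euler genus. By
Theorem~\ref{facewidth}, $G$ can be made planar by deleting boundedly many
vertices. These are incident with boundedly many edges.
\end{proof}

\section{Annuli}\label{sec:annuli}

In this section we prove Theorem~\ref{fewedges}. We begin with an
isoperimetric lemma.

\begin{lemma}\label{iso}
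Let a graph be drawn in a disk bounded by a cycle $C$ of length $\ell$, and
let all but at most one of the vertices not on $C$ have degree at least six.
Then the number of vertices is bounded by a function of $\ell$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. By adding edges we may assume that all inner faces
are triangles, and by induction we may assume that $C$ has no chord. The inner
vertices, if any, then induce a connected graph whose outer face has length
$\sum_{v\in V(C)}(\deg v-3)$. By Euler's formula
$$\sum_{v\in V(C)}(4-\deg v)=6-\sum_{v\notin V(C)}(6-\deg v)\ge3,$$
and so this length is at most $\ell-3$. Thus the inner graph has at most
$\ell$ blocks, each of which is a vertex, an edge, or a graph to which the
induction hypothesis applies.
\end{proof}

\begin{hypothesis}\label{hyp}
Let $G$ be a $6$-connected graph with no $K_6$ minor that is not apex. Let $H$
be a $2$-connected plane subgraph of $G$, and let $\Sigma$ be a triangulation
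obtained from $H$ by adding edges. A vertex of $\Sigma$ is {\em ordinary} if
it is incident with the same edges in $\Sigma$ as in $G$, and
{\em exceptional} otherwise.
\end{hypothesis}

We recall that in a plane triangulation the minimal sets separating two
vertices are induced cycles. Each side of an induced cycle is connected, and
unless it is empty it is adjacent to every vertex of the cycle.

An {\em annulus} is a sequence $C_0,\ldots,C_{21}$ of disjoint induced cycles
of $\Sigma$, each separating the earlier ones from the later ones, such that
all vertices on or between $C_0$ and $C_{21}$ are ordinary. Its {\em body} is
the part on or between $C_1$ and $C_{20}$, and its {\em sides} are the parts
of $\Sigma$ beyond $C_1$ and beyond $C_{20}$. A {\em jump} is a path in $G$
from $C_1$ to $C_{20}$ with no inner vertex in the body.

\begin{lemma}\label{annulus}
Assume Hypothesis~\ref{hyp}. If an annulus has a jump, then some vertex lies
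on all its jumps. Let $z$ be any such vertex; if there is no jump, omit $z$
from what follows. For $i\in\{1,20\}$ let $L_i$ be the set of vertices outside
the body that can be reached from $C_i$ by a path in $G\del z$ with no other
vertex in the body. Then $z$ is not in the body, and $L_i\cup\{z\}$ includes
the side beyond $C_i$. Moreover, for some $i\in\{1,20\}$ the subgraph of $G$
induced by $V(C_i)\cup L_i\cup\{z\}$ can be drawn in a disk bounded by $C_i$.
\end{lemma}

We call the side beyond such a cycle $C_i$ {\em good}.

\begin{proof}
We first recall a standard fact. Given $k$ disjoint paths across the body,
we can choose $k$ such paths, and new concentric cycles $C_2,\ldots,C_{19}$,
so that each path meets each cycle in a subpath.

To see this let the paths meet $C_1$ and $C_{20}$ only in their ends, and
minimize the number of edges in the union of the paths and cycles. Contract
edges until the paths and cycles are edge-disjoint and every vertex lies on
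both a path and a cycle, keeping parallel edges. No edge of a path has both
ends on one cycle, for we could reroute the cycle through it. Suppose that a
path has consecutive vertices $u,v,u'$ with $v$ on $C_i$ and $u,u'$ on
$C_{i-1}$, and choose $i$ minimum. Consider the arc of $C_{i-1}$ that $uvu'$
cuts off from $C_i$. An inner vertex of this arc would have both its path
edges going to $C_{i-2}$, contrary to the choice of $i$. So we can reroute the
path along the arc, again contrary to minimality. This proves the fact.

Since $\Sigma$ is $3$-connected, we may take $k=3$. As in the proof of
Theorem~\ref{bounded}, tokens on two of the three paths can be exchanged using
three of the cycles, and two more cycles give a rooted $K_4$ minor. Thus the
body contains three such minors in succession. Two disjoint jumps, extended
along $C_1$ and $C_{20}$, would now contradict Lemma~\ref{ring}. So $z$ exists
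by Menger's theorem. Every jump meets $C_0$ and $C_{21}$, and can be rerouted
along them to avoid any given vertex of $C_1\cup C_{20}$. Hence $z$ is not in
the body. Since $H\del z$ is connected, $L_i\cup\{z\}$ includes the side
beyond $C_i$. The sets $L_1$ and $L_{20}$ are disjoint and non-adjacent.

As $G\del z$ is $5$-connected, we may now take $k=5$. Let $S_1$ be the
subgraph induced by $L_1$ and the vertices on or between $C_1$ and $C_2$, and
let $S_1^+$ be obtained by including $z$ as well. Make both into societies by
letting $\Omega$ consist of the last vertex of each of the five paths on
$C_2$. Define $S_{20}$ and $S_{20}^+$ symmetrically.

\claim{1}{If $S_1$ or $S_1^+$ has no cross, then its part on and beyond $C_1$
can be drawn in a disk bounded by $C_1$.}

Apply Theorem~\ref{2path}, and consider a component of a pocket. If it avoids
$C_2$, then by $6$-connectivity it is $\{z\}$, and can be put back. If it
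meets $C_2$, then it has two neighbors on $C_2$. In that case it avoids $C_1$,
for otherwise, as $C_1$ is joined to $\Omega$ by five disjoint paths, it would
have two more neighbors on $C_1$. So the part on and beyond $C_1$ is drawn
entirely. The rest of the drawn graph is connected and adjacent to every
vertex of $C_1$. Contracting it to a vertex proves (1).

If neither $S_1$ nor $S_{20}$ has a cross, then $G\del z$ is planar by (1), a
contradiction. So we may assume that $S_{20}$ has a cross. If $S_1^+$ has
none, then we are done by (1).

Suppose that it has one. Each of the two crosses uses four of the five paths.
By moving an end of a cross along a cycle to the unused path, at most twice,
we can prescribe which path is unused. Hence $G$ has as a minor the product of
a $5$-cycle and a path on five vertices, with two crosses added as follows.
Write $ij$ for the vertex at position $i$ on the $j$th cycle. The added edges
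join $11$ to $31$, $21$ to $41$, $15$ to $45$, and $55$ to $35$. The sets
\begin{gather*}
\{11,12,13,31,32\},\quad\{14,15,45,44\},\quad\{33,34\},\quad\{42,43\},\\
\{21,22,23,24,25,41\},\quad\{51,52,53,54,55,35\}
\end{gather*}
form a $K_6$ minor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fewedges}]
Take a sequence of counterexamples $G$ with $n=|V(G)|$ large, and let
$G\del F$ be planar, where $F$ is a set of at most $c$ edges. Since $G$ has
minimum degree at least six and at most $3n+c$ edges, its degrees are bounded.
A planar graph with $n$ vertices and $b$ blocks has at most $3n-2b$ edges, and
so $G\del F$ has boundedly many blocks. Let $H$ be a large one. Only boundedly
many edges of $G$ not in $H$ have an end in $H$, and hence
$|E(H)|\ge3|V(H)|-O(1)$. So Hypothesis~\ref{hyp} holds with a triangulation
$\Sigma$ that has bounded degrees and boundedly many exceptional vertices.
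Distances are measured in $\Sigma$, and $X^r$ denotes the set of vertices at
distance at most $r$ from $X$.

\claim{1}{Let $X$ be a connected set in $\Sigma$, and let $u$ be at large
distance from $X$. There is an annulus within bounded distance of $X$ that has
$u$ on one side, and on the other side has $X$ and all components of
$\Sigma\del X$ not containing $u$.}

Let $U_r$ be the component of $\Sigma\del X^r$ that contains $u$. For $r\ge1$
the set $N(U_r)$ is a minimal set separating $u$ from $X$, and so it induces a
cycle. These cycles are disjoint and concentric. For some bounded $r$ the set
$U_r-U_{r+22}$ contains no exceptional vertex, and then
$N(U_{r+1}),\ldots,N(U_{r+22})$ is the required annulus. This proves (1).

If $X$ has bounded size, then these cycles have bounded length, and by
Lemmas~\ref{iso} and~\ref{annulus} a good side has bounded size. The side
containing $u$ is large. So the other side is good and bounded. In particular
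we have the following.

\claim{2}{Deleting a connected set of bounded size from $\Sigma$ leaves at
most one large component.}

Partition the exceptional vertices into {\em clusters}, so that distances
within a cluster are bounded and distances between clusters are large. For
each cluster $Q$, apply (1) to a bounded connected set including $Q$. We get
an annulus $A_Q$ whose {\em inner} side, beyond $C_1$, includes $Q$ and is
good and bounded. The {\em disk} of $Q$ is the union of $A_Q$ and its inner
side. These disks are far apart. Call $Q$ {\em active} if $A_Q$ has a jump.

\claim{3}{At most three clusters are active.}

Suppose that $x_1,\ldots,x_4$ belong to four active clusters, with $x_1,x_2$ a
closest pair, and let $P$ be a shortest path between $x_1$ and $x_2$. Then
$x_3$ and $x_4$ are at large distance from $P$. We claim that for bounded $r$
they lie in the same component of $\Sigma\del P^r$. If not, some cycle in
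$P^r$ separates them. Extend $P$ to a spanning tree of $\Sigma[P^r]$ by
shortest paths to $P$. Its fundamental cycles have length at most $4r+2$. Our
cycle is a sum of these modulo two, and so one of them separates $x_3$ from
$x_4$, contrary to (2). This proves the claim.

Apply (1) with $u=x_3$, and with $X$ the union of $P$ and the disks containing
$x_1$ and $x_2$. By the claim, each side of the resulting annulus includes the
disks of two active clusters. Let $Q,Q'$ be two such clusters on a good side.
Let $C$ be the cycle bounding that side, let $z$ be as in Lemma~\ref{annulus},
and let $J$ be the planar subgraph of $G$ given by that lemma. Only $z$ and
the vertices of $C$ can have neighbors outside $J$.

Let $M$ be the cycle $C_{10}$ of $A_Q$, and let $R$ be the component of
$J\del V(M)$ that contains its cycle $C_9$. Define $M'$ and $R'$ in the same
way for $Q'$. The component $R$ does not contain the cycle $C_{11}$ of $A_Q$.
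Otherwise three arcs of $M$ and the two neighboring layers of $A_Q$ would give
a $K_5$ minor in $J$. Since $H$ is connected, both $C$ and $M'$ are joined to
that cycle $C_{11}$ in $J\del V(M)$. So $R$ is disjoint from $C$ and $M'$. But
$Q$ is active, and hence $R$ has a neighbor outside $J$. Therefore $z\in R$.
By symmetry $z\in R'$, and $R'$ is disjoint from $M$. It follows that
$R'\subseteq R$. As $M'$ is adjacent to $R'$, it also lies in $R$, a
contradiction. This proves (3).

For an active cluster $Q$, let $z_Q$ be the first vertex, starting from the
inner side, that lies on all jumps of $A_Q$. For every cluster $Q$, let $L_Q$
be the corresponding set $L_1$ of Lemma~\ref{annulus}. Apart from vertices of
$A_Q$, the only possible neighbor of $L_Q$ is $z_Q$. The set $L_Q$ avoids the
outer side of $A_Q$, and $z_Q$ is not an ordinary vertex of that side.

Let $Q'\ne Q$, and suppose that $z_{Q'}\in L_Q$ or that $L_{Q'}$ meets $L_Q$.
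A path from $A_{Q'}$ through $L_{Q'}$ can enter $L_Q$ only via $z_Q$, and so
$z_Q\in L_{Q'}$. Every jump of $A_Q$ then enters $L_{Q'}$ via $z_{Q'}$ before
it reaches $z_Q$, contrary to the choice of $z_Q$. Thus the sets $L_Q$ are
disjoint and contain none of the vertices $z_{Q'}$.

Replace the inner side of each $A_Q$ by the drawing given by
Lemma~\ref{annulus}, using a separate copy of $z_Q$ for each active $Q$. This
gives a plane graph. A vertex of $G$ missing from it would be separated from
the annuli by the at most three vertices $z_Q$, and so there is none. Hence
$G$ is obtained from this plane graph by identifying some of the at most three
copies and adding edges between them. If no copies are identified, then
$|E(G)|\le3n-3$, which is impossible. So two copies represent the same vertex
$z$. Then $G\del z$ is planar, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
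Let $c$ be as in Theorem~\ref{skew}, and let $N$ be as in
Theorem~\ref{fewedges} for this $c$. A $6$-connected graph with at least $N$
vertices and no $K_6$ minor is apex by the first theorem, unless it can be
made planar by deleting at most $c$ edges. In that case it is apex by the
second.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{DS} M.~DeVos and P.~D.~Seymour, Extending partial $3$-colourings in a
planar graph, {\it J.~Combin.\ Theory Ser.~B} {\bf 88} (2003), 219--225.
\bibitem{DNR} Z.~Dvo\v r\'ak, S.~Norin and N.~Rahman, Every graph with no
$K_7^=$ minor is $6$-colorable, arXiv:2609.17760.
\bibitem{Erg} C.~Erginsoy, Large seven-connected graphs with no $K_7$ minor
are two-apex, arXiv:2612.07532.
\bibitem{FW} R.~Fabila-Monroy and D.~R.~Wood, Rooted $K_4$-minors,
{\it Electron.\ J.~Combin.} {\bf 20}(2) (2013), P64; arXiv:1102.3760.
\bibitem{Jor} L.~K.~J\o rgensen, Contractions to $K_8$, {\it J.~Graph Theory}
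{\bf 18} (1994), 431--448.
\bibitem{KNTW1} K.~Kawarabayashi, S.~Norine, R.~Thomas and P.~Wollan, $K_6$
minors in $6$-connected graphs of bounded tree-width, arXiv:1203.2171.
\bibitem{KNTW2} K.~Kawarabayashi, S.~Norine, R.~Thomas and P.~Wollan, $K_6$
minors in large $6$-connected graphs, arXiv:1203.2192.
\bibitem{KM} R.~Krakovski and B.~Mohar, Homological face-width condition
forcing $K_6$-minors in graphs on surfaces, arXiv:1401.1870.
\bibitem{NT} S.~Norin and R.~Thomas, Non-planar extensions of subdivisions of
planar graphs, {\it J.~Combin.\ Theory Ser.~B} {\bf 121} (2016), 326--366.
\bibitem{GM5} N.~Robertson and P.~D.~Seymour, Graph Minors V. Excluding a
planar graph, {\it J.~Combin.\ Theory Ser.~B} {\bf 41} (1986), 92--114.
\bibitem{GM7} N.~Robertson and P.~D.~Seymour, Graph Minors VII. Disjoint paths
on a surface, {\it J.~Combin.\ Theory Ser.~B} {\bf 45} (1988), 212--254.
\bibitem{GM9} N.~Robertson and P.~D.~Seymour, Graph Minors IX. Disjoint
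crossed paths, {\it J.~Combin.\ Theory Ser.~B} {\bf 49} (1990), 40--77.
\bibitem{GM13} N.~Robertson and P.~D.~Seymour, Graph Minors XIII. The disjoint
paths problem, {\it J.~Combin.\ Theory Ser.~B} {\bf 63} (1995), 65--110.
\bibitem{GM21} N.~Robertson and P.~D.~Seymour, Graph Minors XXI. Graphs with
unique linkages, {\it J.~Combin.\ Theory Ser.~B} {\bf 99} (2009), 583--616.
\bibitem{RST} N.~Robertson, P.~D.~Seymour and R.~Thomas, Hadwiger's conjecture
for $K_6$-free graphs, {\it Combinatorica} {\bf 13} (1993), 279--361.
\bibitem{Sey} P.~D.~Seymour, Disjoint paths in graphs, {\it Discrete Math.}
{\bf 29} (1980), 293--309.
\bibitem{Tho} C.~Thomassen, $2$-linked graphs, {\it European J.~Combin.}
{\bf 1} (1980), 371--378.
\end{thebibliography}
\end{document}
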